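# Persistent Amortization and the Completeness of Debits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Okasaki's method of debits is the standard way of proving amortized bounds for lazy persistent data structures. The method is known to be sound, and we determine how far it is from being complete. If every operation takes a single version as its argument, then every true amortized bound can be proved with debits after multiplication by $O(\log n)$, where $n$ is the total amortized cost of the history of an operation. The logarithm cannot be avoided. If an operation may combine two versions, the loss rises to $\Theta(n)$: there is a data structure whose operations take constant amortized time, for which debits prove nothing better than a linear bound. Both lower bounds hold even for fractional debits assigned with full knowledge of the future.

## 1. Introduction

Amortized analysis bounds the cost of a sequence of operations by letting the cheap ones pay for the expensive ones [16]. When only the latest version of a data structure is ever used, the classical method of credits is complete for a simple reason. If a bound is true, then the part of the budget left unspent is never negative, and it can serve as the balance of credits.

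The situation changes when old versions remain available, as they do in every purely functional program. A version can then have many futures, and each of them would spend the same credits. Okasaki [12, 13] showed that lazy evaluation restores amortization, and gave a proof method to go with it. Suspended work is recorded as *debits*, and an operation may use the result of a suspension only if the debits of that suspension have been discharged in the operation's own history. The attraction of the method is that one reasons about a single history at a time and obtains a bound for arbitrarily branching executions.

Debits have since been turned into a type-based library [2], reconstructed in separation logic [14], and given an operational semantics [10]. These works establish soundness. To our knowledge, the converse question has remained open: *if an amortized bound holds under persistent use, can it be proved with debits?* The argument above is of no help, because the unspent budget depends on branches that a history does not see.

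This paper answers the question, with matching upper and lower bounds. Let $a(v)$ be a true amortized bound for each call $v$. Let $A(v)$ be the sum of $a$ over the history of $v$, and let $n$ be the largest value of $A$ in an execution.

- *Completeness up to a logarithm.* If each operation takes one version, then debits prove the bound $256\,a(v)(\lceil\log A(v)\rceil+2)$. The debits are discharged in whole units, and those discharged by a call depend only on its history (Theorem 4.6).
- *Incompleteness.* There is such a data structure, with constant amortized time per operation, for which every proof by debits loses a factor $\Omega(\log n)$ (Theorem 5.3).
- *Incompleteness with binary operations.* If one operation takes two versions, every proof by debits may have to lose a factor $\Omega(n)$ (Theorem 6.2). No larger loss is possible (Proposition 3.3).

The two lower bounds allow debits to be split into arbitrary fractions, and to be chosen separately for each execution. They therefore cannot be overcome by a more ingenious invariant.

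The logarithmic lower bound adapts the integrality gap for group Steiner trees due to Halperin, Kortsarz, Krauthgamer, Srinivasan and Wang [9]. All the proofs are given in full. Logarithms are in base 2.

## 2. Debits and Sharing: An Informal Account

Suppose that two branches of an execution need the same suspension. The machine evaluates it once, in whichever branch gets there first. In a proof by debits, neither branch knows about the other. Unless a common ancestor has paid, both must pay. The question is how much this duplication can cost.

Here is an example in which it costs a great deal. There are $k$ shared suspensions $\sigma_1,\dots,\sigma_k$, each taking $W$ steps. Versions carry labels of $k$ bits, and it takes $W$ cheap operations to prepare a version with a given label. A binary operation forces $\sigma_i$ when the labels of its arguments differ exactly in bit $i$.

With $m$ prepared versions, one can force at most $m-1$ of the suspensions. Indeed, choose one witnessing pair of labels for each suspension forced. These pairs form a forest, because a cycle in the hypercube flips every bit an even number of times. So the preparation always covers the work actually done.

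A version, however, does not know which of its $k$ neighbours it will meet. Suppose the binary operation is to be charged little, and the suspensions are not paid for at the outset. Then an average version must pay for about half of *every* suspension. Section 6 sharpens this example.

With unary operations there is a way to pay early without paying for everything. Call a possible future *expensive* if the unpaid work it needs is large compared with its own budget. Two expensive futures can both be executed from the current version. If they needed disjoint work, then together they would form a future whose excess is larger still. A true amortized bound limits this growth. One can thus afford to pay in advance for expensive futures, even for those that never take place, since they cannot turn up too often. A small margin is lost whenever the size of a future doubles, and this produces the logarithm of Section 4.

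## 3. Lazy Data Structures and Debits

This section fixes the cost model and the proof method. The first task is to name the steps of a lazy computation in a way that does not depend on when they are performed.

### 3.1. Executions

Programs are written in a pure, deterministic, call-by-value language with suspensions, as in [13]. The expression $\mathtt{delay}\ e$ allocates a suspension. The operation $\mathtt{force}$ evaluates the body of a suspension the first time it is applied to it, and returns the stored result afterwards. A program cannot compare suspensions or test whether one has been evaluated.

The *cost* of a computation is its number of evaluation steps. Our examples use unit-cost arithmetic on integers of $O(\log n)$ bits, and immutable arrays with unit-cost indexing.

A *data structure* consists of a constructor $\mathtt{new}$, with a set of admissible arguments, and a collection of operations. An operation takes one or more versions, and possibly some data containing no suspensions, and returns a version. All of them are assumed to terminate. The data structure is *unary* if every operation takes exactly one version.

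An *execution* $E$ is a finite sequence of *calls*. The first is a call to $\mathtt{new}$, and each of the others applies an operation to results of earlier calls. The same operation may be applied to the same version several times, and these are distinct calls. Write $u\preceq v$ if $u=v$ or if $v$ uses the result of $u$, directly or through other calls. The *history* of $v$ is $\{u:u\preceq v\}$, and it is itself an execution. For a unary data structure, executions are trees and histories are chains.

A *bound* $a$ assigns to every call a positive integer determined by its history. We write $a(S)=\sum_{v\in S}a(v)$ and
$$A(v)=\sum_{u\preceq v}a(u).$$
The bound is *valid* if $\mathrm{cost}(E)\le a(E)$ for every execution $E$. The *weight* of $E$ is $\max_{v\in E}A(v)$.

### 3.2. Steps

A *task* is a call or a suspension. Its *own steps* are the steps performed in evaluating it, excluding those in the bodies of the suspensions it forces. Each $\mathtt{force}$ counts as one own step.

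Give the calls distinct names, and give the name $\tau.i$ to the $i$-th suspension allocated by the own steps of task $\tau$. From now on a *step* is a pair $(\tau,j)$, standing for the $j$-th own step of $\tau$. Its *owner* is the call with which the name $\tau$ begins. A call thus owns its own steps and all the work it suspends, including that of nested suspensions not yet allocated.

**Lemma 3.1 (Needed Steps).** *To every call $v$ corresponds a finite set $N(v)$ of steps, all owned by calls in the history of $v$, such that:*

1. *$N(v)$ is determined by the history of $v$, up to the naming of calls;*
2. *$\mathrm{cost}(E)=|N(E)|$ for every execution $E$, where $N(E)=\bigcup_{v\in E}N(v)$.*

*Proof.* Evaluate without memoization, representing a suspension by its name together with its closure, and letting $\mathtt{force}$ evaluate the closure afresh under that name. This evaluation has no state. The own steps, the allocations and the result of a task are therefore the same each time it is run, and the evaluation of $v$ is determined by the history of $v$. Let $N(v)$ be the set of steps occurring in it. Only names stemming from the history of $v$ can occur.

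Now follow the memoizing evaluation of $E$. By induction on its length, each task performs the same own steps as in the stateless evaluation. Moreover, when a task finishes, its result agrees with the stateless one, and every step of its stateless evaluation has been performed. The two evaluations differ only when a finished suspension is forced, and there the induction hypothesis applies.

Hence each $N(v)$ is finite, and the steps performed are exactly those of $N(E)$. None is performed twice, since no task is started twice. ∎

### 3.3. Debit Assignments

**Definition 3.2.** A *debit assignment* on an execution $E$ gives a real number $\delta(u,\theta)\ge0$ to each call $u$ and step $\theta$, with finitely many nonzero values, in such a way that:

- **(D1)** if $\delta(u,\theta)>0$, then the owner of $\theta$ is in the history of $u$;
- **(D2)** if $\theta\in N(v)$, then $\sum_{u\preceq v}\delta(u,\theta)\ge1$.

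The *charge* of $v$ is $\mathrm{ch}(v)=\sum_\theta\delta(v,\theta)$. An assignment is *integral* if its values are $0$ and $1$. A *local* assignment is one given on all executions at once, with $\delta(v,\cdot)$ determined by the history of $v$.

Integral assignments are the labellings of execution traces by which Okasaki justifies his banker's method [13, §6.3.1]. Condition (D1) says that a debit is discharged only after its creation. Condition (D2) says that it is discharged before its result is used. The own steps of $v$ can be paid for only by $v$, so the charge is the unshared cost plus the number of debits discharged. An invariant on debits, together with rules for passing them between suspensions, is a way of describing a local assignment.

**Proposition 3.3.** *Every debit assignment on $E$ satisfies $\mathrm{cost}(E)\le\sum_{v\in E}\mathrm{ch}(v)$. Conversely, if $a$ is valid, there is a local integral assignment with $\mathrm{ch}(v)\le A(v)$.*

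*Proof.* By (D2), every step of $N(E)$ receives at least one unit, which gives the first statement. For the second, let $v$ discharge all of $N(v)$. The size of this set is at most the cost of the history of $v$, which is at most $A(v)$. ∎

## 4. Completeness up to a Logarithm

Throughout this section, $a$ is a valid bound for a unary data structure. We describe a procedure that walks along a history and decides which steps to discharge. Section 4.1 introduces *claims*, which describe what may be needed in the future. Section 4.2 gives the procedure, and Section 4.3 shows that it never falls behind.

### 4.1. Rounds and Claims

Put $\ell(v)=\lceil\log A(v)\rceil+2$, so that $\ell(v)\ge2$ and $2^{\ell(v)}\ge4A(v)$. Fix a history. Split each of its calls $v$ into $256\,\ell(v)\,a(v)$ *rounds*, and number all the rounds consecutively from $1$.

Let $v_t$ be the call to which round $t$ belongs, and put $\ell_t=\ell(v_t)$. The sequence $\ell_t$ is nondecreasing. The *length* of round $t$ is $1/(256\,\ell_t)$, so the rounds of $v$ have total length $a(v)$. Let $\kappa_t$ be the total length of those rounds of $v_t$ whose number is at least $t$. In round $t$ at most one step will be discharged, and its owner will be in the history of $v_t$.

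A *future* at $t$ is a finite tree $S$ of calls with root $v_t$. Together with the history of $v_t$, it forms an execution. A *claim* at $t$ is a pair $(S,Y)$, where $S$ is a future at $t$ and $Y\subseteq N(S)$ is a nonempty set of steps, none of them discharged before round $t$. The *size* of the claim is $|Y|$, and its *price* is
$$\kappa_t+a(S\setminus\{v_t\}).$$

Validity of $a$ enters the proof only through the next lemma.

**Lemma 4.1 (Size).** *A claim at $t$ of price $\pi$ has size at most $A(v_t)+\pi$. If $t=1$, it has size at most $\pi$.*

*Proof.* Apply validity and Lemma 3.1 to the history of $v_t$ extended by $S$. This gives $|Y|\le A(v_t)+a(S\setminus\{v_t\})$. For $t=1$ we have $\kappa_1=a(v_1)=A(v_1)$. ∎

Claims can be moved back in time, and combined on the way.

**Lemma 4.2 (Joining).** *Let $s\le t_1\le\dots\le t_k$, and let $(S_i,Y_i)$ be a claim at $t_i$ of price $\pi_i$. Suppose that the $Y_i$ are pairwise disjoint. Suppose also that the sets $S_i\setminus\{v_{t_i}\}$ are disjoint from each other and from the history of $v_{t_k}$. Then there is a claim at $s$ of size $\sum_i|Y_i|$ and of price at most*
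$$\sum_i\pi_i+\frac{t_k-s}{256\,\ell_s}.$$

*Proof.* Let $S$ be the chain of calls from $v_s$ to $v_{t_k}$, with each $S_i$ attached at $v_{t_i}$. Let $Y=\bigcup_iY_i$. A step not discharged before $t_i$ is not discharged before $s$, so $(S,Y)$ is a claim at $s$.

The chain contributes to the price the total length of rounds $s,\dots,t_k-1$, plus $\kappa_{t_k}$. Each of these rounds has length at most $1/(256\,\ell_s)$. The term $\kappa_{t_k}$ and the attached trees together contribute at most $\sum_i\pi_i$. ∎

For an integer $x\ge1$, put
$$h_t(x)=\frac x4\left(1+\min\Bigl\{1,\frac{\log x}{\ell_t}\Bigr\}\right).$$
A claim at $t$ of size $x$ and price $\pi$ is

- *late* if $\pi<h_t(x)$;
- *urgent* if $\pi<h_t(x)+\dfrac{x}{4\ell_t}$.

Both thresholds are nonincreasing in $t$. Since $h_t(x)\le x/2$, an urgent claim has price less than $5x/8$. By Lemma 4.1, no claim at round $1$ is urgent.

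### 4.2. The Discharging Procedure

The procedure keeps a stack of *jobs*, initially empty. A job is a set of steps, and its *size* is the number of elements it has when it is pushed. Round $t$ has two phases.

1. If there are urgent claims at $t$, choose one of least size, say $(S,Y)$. Ties are broken by a fixed enumeration. If the stack is empty, or if $8|Y|$ is at most the size of the top job, push $Y$ as a new job. The calls of $S\setminus\{v_t\}$ are *imaginary*: they receive fresh names, different from those of all real calls and from those used for other jobs.
2. If the stack is not empty, *serve* the top job by removing one of its elements $\theta$. If $\theta$ is owned by a real call and has not been discharged, discharge it. If the job is now empty, pop it.

By Lemma 3.1, an element of $Y$ is owned either by an imaginary call or by a call in the history of $v_t$. The procedure therefore respects (D1).

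We say that a job is *on the stack in round $t$* if it is there at the beginning of the second phase. The following is immediate from the first phase:

> **(∗)** If some claim at $t$ of size $x$ is urgent, then round $t$ serves a job of size less than $8x$.

### 4.3. No Claim Is Late

The central observation is that jobs cannot follow each other closely, unless something had already gone wrong when the first of them was pushed.

**Lemma 4.3 (Crowding).** *Let $J_1,\dots,J_k$ be jobs of sizes $y_1,\dots,y_k$, pushed in rounds $t_1<\dots<t_k$, each popped before the next is pushed. Put $Z=\sum_iy_i$. If $y_i\le Z/4$ for all $i$ and $t_k-t_1\le4Z$, then there is a late claim at $t_1$.*

*Proof.* Let $(S_i,Y_i)$ be the claim that gave rise to $J_i$. The $Y_i$ are pairwise disjoint. Indeed, let $i<j$ and $\theta\in Y_i$. If the owner of $\theta$ is real, then $\theta$ was discharged by the time $J_i$ was popped, so $\theta\notin Y_j$. If the owner is imaginary, then it belongs to the history of no call of $S_j$, so again $\theta\notin Y_j$.

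Write $\ell=\ell_{t_1}$ and $h=h_{t_1}$. Each of these claims was urgent, and the thresholds are nonincreasing. Hence the price of the $i$-th claim is less than $h(y_i)+y_i/(4\ell)$. Lemma 4.2 gives a claim at $t_1$ of size $Z$ whose price $\pi$ satisfies
$$\pi<\sum_ih(y_i)+\frac Z{4\ell}+\frac{4Z}{256\,\ell}\le\sum_ih(y_i)+\frac Z{2\ell}.\tag{1}$$

As $h(y)\le y/2$ and $\ell\ge2$, we get $\pi<3Z/4$. Lemma 4.1 then gives $Z<4A(v_{t_1})\le2^\ell$, and therefore $h(Z)=\frac Z4\bigl(1+\frac{\log Z}\ell\bigr)$. Since $\log y_i\le\log Z-2$,
$$\sum_ih(y_i)\le\frac Z4\Bigl(1+\frac{\log Z-2}{\ell}\Bigr)=h(Z)-\frac Z{2\ell}.$$
Together with (1), this gives $\pi<h(Z)$. ∎

A first consequence is that interruptions delay a job by at most a factor of two.

**Lemma 4.4 (Duration).** *Suppose that there is no late claim at any round before $t$. Then a job of size $y$ is on the stack in at most $2y$ of the rounds before $t$.*

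*Proof.* By induction on $y$. Let $J$ have size $y$. Let $J_1,J_2,\dots$ be the jobs pushed directly on top of it before round $t$, in rounds $t_1<t_2<\cdots$. Each of them is popped before the next is pushed. Their sizes satisfy $y_i\le y/8$, so the induction hypothesis applies to them.

In every round with $J$ on the stack, either $J$ is served or some $J_i$ is on the stack. The former happens at most $y$ times. It thus suffices to show that $\sum_iy_i\le y/2$.

Suppose not, and take the least $k$ for which $Z=y_1+\dots+y_k>y/2$. Then $y_i\le y/8<Z/4$, and
$$t_k-t_1\le y+2(y_1+\dots+y_{k-1})\le2y<4Z.$$
Lemma 4.3 yields a late claim at $t_1<t$, contrary to the assumption. ∎

**Lemma 4.5 (Punctuality).** *There is no late claim at any round.*

*Proof.* Let $t$ be the first round with a late claim, and let $x$ be the size of that claim. Take any $s\ge1$ with $t-64x\le s\le t$. Lemma 4.2, with $k=1$, gives a claim at $s$ of size $x$ and of price less than
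$$h_t(x)+\frac{64x}{256\,\ell_s}\le h_s(x)+\frac x{4\ell_s}.$$
This claim is urgent. As no claim at round $1$ is urgent, $t-64x>1$.

Call a job *small* if its size is less than $8x$. By (∗), each of the rounds $t-64x,\dots,t-1$ has a small job on the stack. In each of these rounds take the lowest small job. Let $J_1,\dots,J_k$ be the distinct jobs so obtained, in order, with sizes $y_i$ of sum $Z$, and pushed in rounds $t_i$.

The lowest small job remains so until it is popped, and at that moment no small job is left on the stack. Hence $J_{i+1}$ is pushed in the round following the one in which $J_i$ is popped. It follows that every round from $t_1$ to $t-1$ has one of the $J_i$ on the stack, and that $t_1\le t-64x$. By Lemma 4.4,
$$64x\le t-t_1\le2Z.$$
Thus $y_i<8x\le Z/4$ and $t_k-t_1\le2Z$. Lemma 4.3 yields a late claim at $t_1<t$, contradicting the choice of $t$. ∎

**Theorem 4.6 (Completeness up to a Logarithm).** *For every valid bound $a$ of a unary data structure, there is a local integral debit assignment with*
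$$\mathrm{ch}(v)\le256\,a(v)\bigl(\lceil\log A(v)\rceil+2\bigr)\qquad\text{for every call }v.$$

*Proof.* Run the procedure on the history of $v$. Put $\delta(v,\theta)=1$ if $\theta$ is discharged in a round of $v$, and $\delta(v,\theta)=0$ otherwise. What happens in a round does not depend on later real calls, so the runs on different histories agree on their common part. The assignment is local, it satisfies (D1), and the charge of $v$ is at most its number of rounds.

For (D2), let $t$ be the last round of $v$. Suppose some $\theta\in N(v)$ has not been discharged before $t$. Then $(\{v\},\{\theta\})$ is a claim at $t$ of price $1/(256\,\ell_t)<1/4=h_t(1)$. It is late, contradicting Lemma 4.5. ∎

## 5. The Logarithm Is Necessary

We now construct a unary data structure that matches Theorem 4.6. Section 5.1 produces a family of sets, indexed by the leaves of a tree, that overlap too much for any subtree to reach many elements cheaply. Section 5.2 turns the elements into suspensions.

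### 5.1. Selections and Bundles

Consider the complete ternary tree of height $H\ge4$. A *selection* picks two of the three children of every internal node. It *selects* a node if every node on the path to it, other than the root, is picked. The selected nodes form a complete binary tree of height $H$.

A *bundle* $B$ is a nonempty union of paths from the root to leaves. Write $B_i$ for its set of nodes at depth $i$, and put
$$M_i=(2/3)^i\,|B_i|,\qquad M(B)=\sum_{i=1}^HM_i.$$

**Lemma 5.1.** *A uniformly random selection selects some leaf of $B$ with probability at most $16\,M(B)/H^2$.*

*Proof.* For $x\in B$, let $q_x$ be the probability that some leaf of $B$ can be reached by descending from $x$ through picked nodes. So $q_x=1$ at the leaves of $B$. Put $q_x=0$ outside $B$.

Let $x$ be an internal node whose children have values $q_1,q_2,q_3$. Put $s=\sum_jq_j$ and $r=\sum_jq_j^2$. The choices at different nodes are independent, so
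$$q_x=\frac13\sum_{j<j'}(q_j+q_{j'}-q_jq_{j'})=\frac{2s}3-\frac{s^2-r}6.$$
Let $F(q)=q+\frac38q^2$. From $q_x\le2s/3$ we get $\frac38q_x^2\le s^2/6$, and hence
$$F(q_x)\le\frac{2s}3+\frac r6=\frac23\sum_j\Bigl(F(q_j)-\frac{q_j^2}8\Bigr).\tag{2}$$

Put $G_i=(2/3)^i\sum_{x\in B_i}F(q_x)$ and $Q_i=(2/3)^i\sum_{x\in B_i}q_x^2$. All the $G_i$ are positive. Summing (2) over $B_{i-1}$ gives $G_i-G_{i-1}\ge Q_i/8$. Since $F(q)\le\frac{11}8q$ on $[0,1]$, the Cauchy–Schwarz inequality gives $G_i^2\le2M_iQ_i$. Therefore
$$\frac1{G_{i-1}}-\frac1{G_i}\ge\frac{G_i-G_{i-1}}{G_i^2}\ge\frac1{16M_i}.$$
Summing over $i$ and using Cauchy–Schwarz once more,
$$\frac1{G_0}\ge\frac1{16}\sum_{i=1}^H\frac1{M_i}\ge\frac{H^2}{16\,M(B)}.$$
The probability in question is $q_{\mathrm{root}}\le G_0$. ∎

A small sample of selections behaves in the same way for all bundles at once. Put
$$K=3^H,\qquad w_i=2^i3^{H-i},\qquad w(B)=\sum_{i=1}^Hw_i|B_i|=K\,M(B).$$

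**Lemma 5.2.** *There are selections $\omega_1,\dots,\omega_K$ such that, for every bundle $B$, at most $32\,w(B)/H^2$ of them select a leaf of $B$.*

*Proof.* Choose the selections independently and uniformly. Let $X_B$ be the number of those that select a leaf of $B$. By Lemma 5.1, $\mathbb E[2^{X_B}]\le\exp(16\,w(B)/H^2)$. As $32\ln2>22$, Markov's inequality gives
$$\Pr\bigl[X_B>32\,w(B)/H^2\bigr]\le\exp(-6\,w(B)/H^2).$$

If $B$ has $m$ nodes besides the root, then $w(B)\ge m2^H\ge mH^2$. A bundle is determined by listing, in preorder, which children of each of its nodes belong to it. So there are at most $8^{m+1}\le64^m$ such bundles. The probability of a failure is thus at most $\sum_{m\ge1}(64e^{-6})^m<1$. ∎

### 5.2. The Data Structure

For each $H\ge4$, fix selections as in Lemma 5.2. The admissible arguments of $\mathtt{new}$ are the corresponding tables. Such a table gives $H$ and, for each leaf, $K$ bits telling which $\omega_k$ select it. Put $\Lambda=9^H$, which is the number of these bits, and $W=\Lambda H^2$.

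The constructor allocates suspensions $\sigma_1,\dots,\sigma_K$, each of which counts down from $W$. It also builds the ternary tree. A node at depth $i\ge1$ stores the integer $\Lambda w_i$. A leaf stores, in addition, a suspension that forces all those $\sigma_k$ for which $\omega_k$ selects that leaf. The construction takes $O(\Lambda)$ steps.

A version is a pair of a node and a counter, initially the root and $0$. The operations are the following.

- $\mathtt{wait}$ decrements the counter if it is positive.
- $\mathtt{go}_j$, for $j=1,2,3$, applies at an internal node with counter $0$. It moves to the $j$-th child and sets the counter to the integer stored there.
- $\mathtt{read}$ applies at a leaf with counter $0$. It forces the suspension of that leaf and returns its argument.

An operation that does not apply returns its argument unchanged.

**Theorem 5.3 (Incompleteness).** *There is a constant $c$ such that the bound $a$ giving $c\Lambda$ to $\mathtt{new}$ and $c$ to every other call is valid. For every $H\ge4$ there is an execution of weight $n=2^{\Theta(H)}$ on which every debit assignment has*
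$$\mathrm{ch}(v)\ge\frac H{3c}\,a(v)=\Omega(\log n)\,a(v)\qquad\text{for some call }v.$$

*Proof.* We begin with validity. Every call other than $\mathtt{new}$ has $O(1)$ own steps, so it remains to bound the steps of suspensions. If no leaf suspension is forced, there are none. Otherwise, let $B$ be the bundle of paths to the leaves whose suspensions are forced.

For each $x\in B_i$ with $i\ge1$, the execution contains a version at $x$ with counter $0$. Hence it contains at least $\Lambda w_i$ calls of $\mathtt{wait}$ on versions at $x$. In total there are at least $\Lambda w(B)$ calls of $\mathtt{wait}$.

By Lemma 5.2, the $\sigma_k$ that are forced cost $O(W\,w(B)/H^2)=O(\Lambda w(B))$ altogether. Each leaf suspension has $O(K)$ own steps, and $K\le\Lambda w_H$, so these also cost $O(\Lambda w(B))$. This proves validity for a suitable integer $c$ independent of $H$.

For the lower bound, consider the execution that visits the whole tree. After $\mathtt{new}$, it has a *block* of calls $C_x$ for every node $x$ at depth $i\ge1$. The block starts from the version at the parent of $x$ with counter $0$. It consists of one $\mathtt{go}_j$ leading to $x$, then $\Lambda w_i$ calls of $\mathtt{wait}$, and finally a $\mathtt{read}$ if $x$ is a leaf. Thus $a(C_x)\le2c\Lambda w_i$. Since $\sum_{i\geq 1}w_i\le2K$, the weight of the execution lies between $9^H$ and $5c\cdot27^H$.

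Let $\delta$ be a debit assignment, and let $\beta=\max_v\mathrm{ch}(v)/a(v)$. Write $\delta(C_x,\theta)$ for the sum of $\delta(u,\theta)$ over $u\in C_x$.

A step $\theta$ of $\sigma_k$ is needed by the $\mathtt{read}$ at each of the $2^H$ leaves selected by $\omega_k$. A node at depth $i$ lies on the paths to at most a fraction $2^{-i}$ of these leaves. Averaging (D2) over them gives
$$1\le\delta(\mathtt{new},\theta)+\sum_{i=1}^H2^{-i}\sum_{x\text{ at depth }i}\delta(C_x,\theta).$$
Sum this over $W$ steps of each of the $K$ suspensions. As $3^i2^{-i}w_i=K$, we obtain
$$K\Lambda H^2\le\beta\Bigl(c\Lambda+\sum_{i=1}^H2^{-i}\,3^i\cdot2c\Lambda w_i\Bigr)=\beta c\Lambda(1+2HK)\le3\beta c\Lambda HK.$$
Hence $\beta\ge H/(3c)$. ∎

## 6. Binary Operations

The procedure of Section 4 relies on the possible futures of a version being determined by its history. This fails as soon as a version can be combined with one from another branch. We show that the trivial assignment of Proposition 3.3 can then be optimal up to a constant factor. The construction replaces the hypercube of Section 2 by a graph with shorter labels.

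### 6.1. Sparse Families

Let $p$ be an odd prime. Consider vectors $s_1,\dots,s_{p-1}\in\mathbb Z_p^d$, where the first coordinate of $s_z$ is $z$. The family is *sparse* if, for every $X\subseteq\mathbb Z_p^d$, at most $2|X|$ of the $s_z$ are differences of two elements of $X$.

**Lemma 6.1.** *For every odd prime $p$:*

1. *there is a sparse family with $d=9$;*
2. *the family $s_z=(z,z^2,\dots,z^d)$ with $d=2\lceil\log p\rceil$ is sparse.*

*Proof.* For the first point, choose the last eight coordinates of each $s_z$ independently and uniformly. A failure of sparsity provides a set $X$ of some size $m$ with $1\le m<p$. It also provides $2m$ triples $(z,x,x')$, with distinct values of $z$, such that $x,x'\in X$ and $s_z=x'-x$.

There are at most $p^{9m}$ choices for $X$ and at most $(pm^2)^{2m}\le p^{6m}$ choices for the triples. For each choice, the equations hold with probability at most $p^{-16m}$. The probability of a failure is therefore at most $\sum_{m\ge1}p^{-m}<1$.

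For the second point, suppose that $X$ violates sparsity. For each $s_z$ that is a difference of elements of $X$, choose one such pair and join it by an edge. We get a multigraph on $X$ with more than $2|X|$ and fewer than $p$ edges. It has no cycle of length at most $d$. Such a cycle would give a relation $\sum\pm s_z=0$ among at most $d$ distinct vectors, and these are linearly independent by the Vandermonde determinant.

Repeatedly delete vertices of degree at most $2$. As there are more than $2|X|$ edges, a nonempty subgraph of minimum degree at least $3$ remains. From any of its vertices start at least $2^{d/2}\ge p$ non-backtracking walks of length $d/2$. Their endpoints are distinct, as there are no short cycles. The subgraph thus has at least $p$ vertices, and hence at least $p$ edges, a contradiction. ∎

### 6.2. The Data Structure

The constructor receives a sparse family and puts $W=pd$. It stores the vectors in an array, together with suspensions $\sigma_1,\dots,\sigma_{p-1}$, each of which counts down from $W$. A version consists of this array, a *label* in $\mathbb Z_p^d$ and a counter. The initial label is $0$ and the initial counter is $W$. The operations are the following.

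- $\mathtt{pick}\ x$ sets the label to $x$ and the counter to $W$.
- $\mathtt{wait}$ decrements the counter if it is positive.
- $\mathtt{meet}$ takes two versions, with labels $x$ and $x'$. If both counters are $0$ and $x'-x=s_z$ for some $z$, it forces $\sigma_z$. In any case it returns its first argument.

The only candidate for $z$ is the first coordinate of $x'-x$. So $\mathtt{meet}$ has $O(d)$ own steps.

**Theorem 6.2 (Incompleteness with Binary Operations).** *There is a constant $c$ such that the bound $a$ giving $cW$ to $\mathtt{new}$, $c$ to $\mathtt{wait}$, and $cd$ to $\mathtt{pick}$ and $\mathtt{meet}$ is valid. For every sparse family there is an execution of weight $n=\Theta(pd)$ on which every debit assignment has*
$$\mathrm{ch}(v)\ge\frac{p-1}{6c}\,a(v)\qquad\text{for some call }v.$$
*With the families of Lemma 6.1(1), all operations take constant amortized time and the loss is $\Omega(n)$. With the explicit families of Lemma 6.1(2), the loss is $\Omega(n/\log n)$.*

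*Proof.* Given an execution, let $X$ be the set of labels of its versions with counter $0$. For $x\in X$, follow first arguments back from such a version to the nearest $\mathtt{pick}$ or $\mathtt{new}$. On the way we find at least $W$ calls of $\mathtt{wait}$ on versions labelled $x$. So there are at least $W|X|$ calls of $\mathtt{wait}$. By sparsity, at most $2|X|$ suspensions are forced, at a total cost of $O(W|X|)$. This proves validity.

For the lower bound, consider the following execution. After $\mathtt{new}$, it has a block $C_x$ for every $x\in\mathbb Z_p^d$. The block applies $\mathtt{pick}\ x$ to the initial version and then performs $W$ calls of $\mathtt{wait}$. For every $x$ and $z$, there is also a call $m_{x,z}$ of $\mathtt{meet}$ on the results of $C_x$ and $C_{x+s_z}$. We have $a(C_x)\le2cW$, and the weight lies between $W$ and $6cW$.

Let $\delta$ be a debit assignment, and let $\beta=\max_v\mathrm{ch}(v)/a(v)$. For a step $\theta$ of $\sigma_z$, condition (D2) at $m_{x,z}$ reads
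$$1\le\delta(\mathtt{new},\theta)+\delta(C_x,\theta)+\delta(C_{x+s_z},\theta)+\delta(m_{x,z},\theta).$$
Average over $x$. Translation by $s_z$ is a bijection, so the two middle terms have the same average. Now sum over $W$ steps of each $\sigma_z$:
$$(p-1)W\le\beta\bigl(cW+2\cdot2cW+(p-1)\,cd\bigr)\le6\beta cW.$$
Hence $\beta\ge(p-1)/(6c)$. ∎

For $d=9$ the execution above has polynomially many calls. The loss is therefore polynomial in the length of the whole execution as well.

## 7. On the Scope of the Results

Theorem 4.6 produces an assignment, but not necessarily one with a simple invariant. The assignment is nevertheless effective in the usual finite setting. An urgent claim of size $x$ has price $\pi<5x/8$, so Lemma 4.1 gives $\pi<2A(v_t)$, and its future has at most $2A(v_t)$ calls. Suppose that $a$ is computable and that only finitely many operations and arguments can be applied to a version. Then each round is a finite search, and the assignment is computable from the history.

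Theorem 5.3 also limits *scheduling* [13, Chapter 7], which obtains worst-case bounds by running suspended work before it is needed. Take any deterministic evaluator that does so, run it on the history of $v$, and put $\delta(v,\theta)=1$ when $\theta$ is performed during $v$. For a unary data structure this is a debit assignment, and its charges are at most the actual running times. So however the suspensions of Section 5.2 are scheduled, some call takes $\Omega(\log n)$ times its amortized cost.

The lower bounds concern debit assignments in the sense of Definition 3.2. They do not apply to a program logic that can maintain an invariant over all the branches of an execution, as our own proofs of validity do. The examples were built for the purpose, and the tables of Lemma 5.2 and Lemma 6.1(1) are obtained by the probabilistic method. Validity in Theorem 6.2 uses the convention that all versions descend from one call of the constructor. We do not know whether a data structure in common use exhibits either gap.

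## 8. Related Work

Credits and potentials are surveyed by Tarjan [16]. Our distinction between unary and binary operations is the one between full persistence [4] and confluent persistence [5]. Debits, logical histories and the soundness argument of Proposition 3.3 are due to Okasaki [12, 13].

Danielsson [2] tracks debits in types, and Simões et al. [15] infer amortized bounds for lazy programs automatically. Pottier, Guéneau, Jourdan and Mével [14] derive Okasaki's rules in separation logic with time credits. Lorenzen [10] gives operational accounts of reasoning with debits, and with credits stored on thunks, and proves them sound under persistence. Xia et al. [17] verify persistent queues by a reverse physicist's method. These works justify or mechanize reasoning principles. We are not aware of an earlier result comparing the bounds provable with debits to the bounds that are true.

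The fact behind Lemma 3.1, that the cost of lazy evaluation depends on what is needed and not on when it is evaluated, is well known. It underlies both demand semantics [1, 17] and clairvoyant call-by-value [7].

For a unary data structure, condition (D2) asks for a fractional cut between the root of an execution and the calls that need a given step. The dual objects are the flows in the linear relaxation of the group Steiner problem, which Garg, Konjevod and Ravi [6] round with a polylogarithmic loss. Section 5 takes from [9] the idea of using random subtrees as groups, with geometrically decreasing edge costs; see also [8]. Lemma 5.1 is an estimate of the kind by which Lyons [11] relates percolation on a tree to its electrical resistance. Lemma 6.1 follows the classical idea that a graph can be dense while all its small subgraphs are sparse.

Logarithmic overheads also arise in the cup games used for de-amortization by Dietz and Sleator [3]. There, outstanding work accumulates in separate cups. In Section 4 the possible futures overlap arbitrarily, and the only information about them is that their unions satisfy the amortized bound.

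## References

[1] B. Bjerner and S. Holmström. A compositional approach to time analysis of first order lazy functional programs. In *FPCA*, 1989.

[2] N. A. Danielsson. Lightweight semiformal time complexity analysis for purely functional data structures. In *POPL*, 2008.

[3] P. F. Dietz and D. D. Sleator. Two algorithms for maintaining order in a list. In *STOC*, 1987.

[4] J. R. Driscoll, N. Sarnak, D. D. Sleator, and R. E. Tarjan. Making data structures persistent. *J. Comput. Syst. Sci.*, 38(1), 1989.

[5] A. Fiat and H. Kaplan. Making data structures confluently persistent. *J. Algorithms*, 48(1), 2003.

[6] N. Garg, G. Konjevod, and R. Ravi. A polylogarithmic approximation algorithm for the group Steiner tree problem. *J. Algorithms*, 37(1), 2000.

[7] J. Hackett and G. Hutton. Call-by-need is clairvoyant call-by-value. *Proc. ACM Program. Lang.*, 3(ICFP), 2019.

[8] E. Halperin and R. Krauthgamer. Polylogarithmic inapproximability. In *STOC*, 2003.

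[9] E. Halperin, G. Kortsarz, R. Krauthgamer, A. Srinivasan, and N. Wang. Integrality ratio for group Steiner trees and directed Steiner trees. *SIAM J. Comput.*, 36(5), 2007.

[10] A. Lorenzen. Persistent amortised analysis, operationally. In *ICALP*, LIPIcs 374, article 185, 2026. arXiv:2605.09411.

[11] R. Lyons. Random walks, capacity and percolation on trees. *Ann. Probab.*, 20(4), 1992.

[12] C. Okasaki. The role of lazy evaluation in amortized data structures. In *ICFP*, 1996.

[13] C. Okasaki. *Purely Functional Data Structures*. Cambridge University Press, 1998.

[14] F. Pottier, A. Guéneau, J.-H. Jourdan, and G. Mével. Thunks and debits in separation logic with time credits. *Proc. ACM Program. Lang.*, 8(POPL), 2024.

[15] H. Simões, P. Vasconcelos, M. Florido, S. Jost, and K. Hammond. Automatic amortised analysis of dynamic memory allocation for lazy functional programs. In *ICFP*, 2012.

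[16] R. E. Tarjan. Amortized computational complexity. *SIAM J. Algebraic Discrete Methods*, 6(2), 1985.

[17] L. Xia, L. Israel, M. Kramarz, N. Coltharp, K. Claessen, S. Weirich, and Y. Li. Story of your lazy function's life: a bidirectional demand semantics for mechanized cost analysis of lazy programs. *Proc. ACM Program. Lang.*, 8(ICFP), article 237, 2024.
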